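\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Se}{\mathbb S}
\newcommand{\TR}{\mathrm{TR4}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rad}{\operatorname{rad}}
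\newcommand{\soc}{\operatorname{soc}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\chr}{\operatorname{char}}

\title[The octahedral axiom for preprojective algebras]
{The Octahedral Axiom for Dynkin Preprojective Algebras: A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, over every field, the Dynkin preprojective algebras whose
projective modules carry a pre-triangulation that fails Verdier's octahedral
axiom. The axiom is automatic, for every linear suspension, precisely in types
$A_1,\dots,A_4$, and in type $D_4$ when the characteristic is not two. In all
other cases it fails for at least continuum many pre-triangulations, even over
a finite field.

The counterexamples are central twists supported on an Auslander--Reiten tube.
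Outside characteristic two, we construct the required tubes of rank two by
computing an endomorphism ring in a Verdier quotient of the stable module
category. In the exceptional types, we compute the center of the stable
category and analyze the possible suspensions.
\end{abstract}

\maketitle

\section{Introduction}

A pre-triangulated category satisfies Verdier's axioms
$\mathrm{TR1}$--$\mathrm{TR3}$. Chen--Liu--Lu--Zhang \cite{CLLZ} showed that
the octahedral axiom $\TR$ does not follow from them, by an example on the
projective modules over the preprojective algebra of type $A_5$ over
$\mathbb F_2$. A computer-assisted example of type $D_4$ in characteristic two
is given in \cite{Ano}. There are now general criteria for $\TR$: the
obstruction classes and exact lifts of He--Le \cite{HL}, and the cohomology
operation of D\'iaz Cabrera--Muro \cite{DCM2}. These test a given
pre-triangulation. Here we ask which categories carry a counterexample at all,
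and we answer this question for Dynkin preprojective algebras.

Throughout, $\kk$ is a field and all functors, including suspensions, are
$\kk$-linear. For a simply laced Dynkin diagram $Q$, let $\Pi_\kk(Q)$ be its
preprojective algebra. The category $\proj\Pi_\kk(Q)$ admits a triangulation
\cite{Ami,Kel}. We fix one, $\Delta_0$, with suspension $\Sigma$.

The widest range of types known to us is that of \cite[Theorem~D]{HL}. It gives
a family of pre-triangulations indexed by $\lambda\in\kk$, failing $\TR$ for
$\lambda\ne0$, in the following cases:
\begin{itemize}
\item type $A_{3a-1}$, $a\ge2$, over any field;
\item types $A_n$, $D_n$ $(n\ge5)$ and $E_6,E_7,E_8$ in characteristic two;
\item type $D_4$ in characteristic two, provided that $|\kk|>2$.
\end{itemize}
The first case is also covered by the gemstones of
Chen--Ivanov--Liu--Lu--Sosnilo--Zhang \cite{CILLSZ}. Outside characteristic two,
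this leaves open all of types $D$ and $E$ and two thirds of type $A$. Neither
paper gives a converse. Our main result settles every pair $(Q,\kk)$.

\begin{thmA}[{\normalfont see Theorem~\ref{thm:main}}]
Let $\kk$ be any field and let $Q$ be any simply laced Dynkin diagram.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Q=A_n$ with $n\le4$, or if $Q=D_4$ and $\chr\kk\ne2$, then every
pre-triangulation on $\proj\Pi_\kk(Q)$, with any suspension, satisfies $\TR$.
\item In every other case, $(\proj\Pi_\kk(Q),\Sigma)$ carries pairwise distinct
pre-triangulations $\Delta_\lambda$, indexed by all sequences
$\lambda\in\kk^{\mathbb N}$, such that
\[
 \Delta_\lambda\text{ satisfies }\TR\quad\Longleftrightarrow\quad\lambda=0.
\]
\end{enumerate}
\end{thmA}

Thus the dividing line is almost, but not exactly, the one between finite and
infinite representation type, and the restriction on the characteristic in type
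$D_4$ cannot be removed. In type $A$, the stable Auslander realization
\cite{DR} gives the following consequence. Over every field,
$\underline{\md}\,\kk[t]/(t^m)$ carries a pre-triangulation failing $\TR$ if
and only if $m\ge6$.

Let $\C$ be the stable module category, with suspension $S=\Omega^{-1}$ and
degree-zero center $Z^0(\C)$. By Heller's theorem, the pre-triangulations with
suspension $\Sigma$ are the twists $\Delta^z$ of $\Delta_0$ by units
$z\in Z^0(\C)$. Almost vanishing morphisms give central elements \cite{Lin},
and these were first used for twisting in \cite{CLLZ}. We test such twists with
the Serre trace method of \cite[Section~4.4]{HL}, but apply it to an almost
split sequence. This removes the need to construct a test sequence in each
example.

\begin{thmB}[{\normalfont see Theorem~\ref{thm:tube}}]
Let $\Lambda$ be a basic self-injective algebra with a triangulation on
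$\proj\Lambda$, and let $1+\delta$ be a unit of $Z^0(\C)$. Suppose that, in some
stable tube, $\delta$ is almost vanishing on an object of quasi-length $l$ and
is zero on all objects of quasi-lengths $l+1$ and $l+2$. Then
$\Delta^{1+\delta}$ fails $\TR$.
\end{thmB}

In characteristic two, a tube of rank one supports such elements, and the
modules of period one in \cite{HL} supply these tubes. In other characteristics
we need a tube of rank two. Its construction is the main step of the paper.

\begin{thmC}[{\normalfont see Theorem~\ref{thm:rank-two}}]
Let $\chr\kk\ne2$, and let $Q$ be $A_n$ $(n\ge6)$, $D_n$ $(n\ge5)$, $E_6$,
$E_7$ or $E_8$. Then $\C$ has an indecomposable object $M$ with
$S^2M\cong M\not\cong SM$ and $\End_\C(M)/\rad=\kk$.
\end{thmC}

We do not write $M$ down. We kill the simple modules on one or two short arms
of $Q$ and compute the graded endomorphism ring of the adjacent simple module
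in the quotient. Up to a periodicity operator, it is the ring of a cusp, a
tacnode or a double line. A suitable module over this ring is then lifted to
$\C$. The cusp was suggested by the relation between $A_2$-configurations of
spherical objects and the cuspidal cubic \cite{LP}.

Part (i) of Theorem~A is more than a computation of the center. In type $A_4$
there are further suspensions, similar to the one found by
D\'iaz Cabrera--Muro in type $\mathbb L_2$ \cite{DCM1}. To treat them we adapt
the lifting argument of \cite[Section~5]{HL}. In the cases of part (ii), we do
not attempt to list all the triangulations.

Section~\ref{sec:prelim} collects the results that we quote.
Section~\ref{sec:tubes} treats twists supported on tubes, and
Section~\ref{sec:rank-two} constructs tubes of rank two.
Section~\ref{sec:exceptional} deals with the exceptional types.
The classification is assembled in Section~\ref{sec:classification}.

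\section{Preliminaries}\label{sec:prelim}

Modules over finite-dimensional algebras are finite-dimensional right modules.
Paths are read from left to right. The twist of $M$ by an algebra automorphism
$\varphi$ is $M_\varphi$. A module is \emph{projective-free} if it has no
nonzero projective summand.

\subsection{Exact lifts and Serre traces}

Let $\Lambda$ be basic and self-injective, and let $\Delta_0$ be a
triangulation on $\proj\Lambda$ with suspension $\Sigma$. Put
$\C=\underline{\md}\,\Lambda$ and $S=\Omega^{-1}$. The ring $Z^0(\C)$ consists
of the natural endomorphisms of $\Id_\C$ that commute with $S$.

\begin{definition}[{\normalfont cf.~\cite[Section~4.1]{HL}}]
Let $\zeta:\Id\to(-)_\varphi$ be a natural transformation on $\C$. An
\emph{exact lift} of $\zeta$ along a short exact sequence $e$ is a morphism of
short exact sequences $e\to e_\varphi$ whose components represent those of
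$\zeta$.
\end{definition}

\begin{fact}[{\normalfont \cite[Theorem~16.4]{Hel}, \cite[Theorem~B]{HL}}]
\label{fact:lift}
The pre-triangulations on $\proj\Lambda$ with inverse suspension
$(-)_\varphi\circ\Sigma^{-1}$ correspond bijectively to the isomorphisms of
triangulated functors $\zeta:\Id\to(-)_\varphi$ on $\C$. The pre-triangulation
$\Delta^\zeta$ satisfies $\TR$ if and only if $\zeta$ has an exact lift along
every short exact sequence.
\end{fact}

The relative comparison of \cite{HL} is $\zeta$ precomposed with the exact
autoequivalence induced by $\Sigma^{-1}$, which does not affect liftability.
Since $\Lambda$ is basic, every suspension is isomorphic to one of the above
form. For $\varphi=1$, the possible $\zeta$ are the units of $Z^0(\C)$, and
$\Delta^1=\Delta_0$.

Let $\N=-\otimes_\Lambda D\Lambda$ be the Nakayama functor. By
Auslander--Reiten duality, $\Se=\N\Omega$ is a Serre functor on $\C$. Thus
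there are traces $\Tr_X:\C(X,\Se X)\to\kk$ for which
$(f,g)\mapsto\Tr_X(g\circ f)$ is a perfect pairing between $\C(X,Y)$ and
$\C(Y,\Se X)$, and
\begin{equation}\label{eq:cyclic}
 \Tr_X(g\circ f)=\Tr_Y(\Se(f)\circ g).
\end{equation}
If $\delta$ is any natural endomorphism of $\Id_\C$ and $w:X\to\Se X$, then
\[
 \Tr_X(\delta_{\Se X}\circ w)=\Tr_X(w\circ\delta_X)=\Tr_X(\Se(\delta_X)\circ w).
\]
Hence
\begin{equation}\label{eq:serre-commutes}
 \delta_{\Se X}=\Se(\delta_X).
\end{equation}
A nonzero morphism between indecomposables is \emph{almost vanishing} if its
composite with every radical morphism, on either side, is zero.

\subsection{Preprojective algebras}

The doubled quiver of $Q$ has two opposite arrows $a,\bar a$ for each edge.
The algebra $\Lambda=\Pi_\kk(Q)$ is defined by the relations
$\sum_{a:i\to j}a\bar a=0$, one for each vertex $i$, and is graded by path
length. We write $P_i=e_i\Lambda$, $S_i$ for its top, and $L_p$ for left
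multiplication by $p$. The Coxeter number is $h$.

\begin{fact}[{\normalfont see~\cite[Section~4]{BBK}}]\label{fact:bbk}
Let $Q\ne A_1$. The algebra $\Lambda$ is Frobenius, and $\soc P_i\cong S_{\nu i}$
lies in degree $h-2$. The permutation $\nu$ is trivial in types
$D_{2m},E_7,E_8$, and is the diagram involution otherwise. There is a graded
Nakayama automorphism $\sigma$ with $\sigma(e_i)=e_{\nu i}$ and $\sigma^2$
inner. The third bimodule syzygy of $\Lambda$ is $\Lambda_\sigma$, shifted up by
$h$. The bimodule resolution induces exact sequences
\begin{equation}\label{eq:resolution}
 0\longrightarrow S_{\nu i}\longrightarrow P_i\xrightarrow{(L_{\bar a})}
 \bigoplus_{a:i\to j}P_j\xrightarrow{(L_a)}P_i\longrightarrow S_i
 \longrightarrow0.
\end{equation}
\end{fact}

Let $t\in\Ext^3_{\Lambda^e}(\Lambda,\Lambda_\sigma)$ be the class of the
bimodule resolution, and let $\omega\in HH^6(\Lambda)$ be its Yoneda square.
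On $D^b(\md\Lambda)$ they give natural transformations
$t:\Id\to(-)_\sigma[3]$ and $\omega:\Id\to[6]$. As usual, $t$ anticommutes and
$\omega$ commutes with the shift. Both become invertible on $\C$. In
particular, $S^6\cong\Id$ and $\Se\cong S^2$, so the Auslander--Reiten
translation of $\C$ is $S$.

\begin{lemma}\label{lem:sign}
Let $\chr\kk\ne2$, and let $Q$ be $D_n$, $E_7$ or $E_8$. Then
$\sigma(a\bar a)=-\nu(a)\nu(\bar a)$ for every arrow $a$.
\end{lemma}

\begin{proof}
The automorphism $\sigma$ sends $a$ to a multiple of $\nu(a)$. Since it
preserves the relations and $Q$ is connected,
$\sigma(a\bar a)=q\,\nu(a)\nu(\bar a)$ for a scalar $q$ independent of $a$. As
$\sigma^2$ is inner, $q=\pm1$.

Suppose that $\nu$ is trivial and $q=1$. Since $Q$ is a tree, $\sigma$ is then
inner, and $t\in HH^3(\Lambda)$. Graded commutativity gives $t^2=0$, contrary to
the invertibility of $t$ on $\C\ne0$.

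It remains to treat $D_n$ with $n$ odd. The local algebra at the branch vertex
is generated by the loops $A,B$ through the two short arms, and
$A^2=B^2=(A+B)^{n-2}=0$. Its socle has degree $2(n-2)$, so it is spanned by
$AB\cdots A=-BA\cdots B$, both words having $n-2$ letters. The Frobenius form
takes the same nonzero value on $A\cdot(BA\cdots A)$ and on
$(BA\cdots A)\,\sigma^{\pm1}(A)=q\,BA\cdots B$. Hence $q=-1$.
\end{proof}

\begin{fact}\label{fact:tubes}
If $Q\notin\{A_1,\dots,A_4\}$, every component of the Auslander--Reiten quiver
of $\C$ is a stable tube $\Z A_\infty/\tau^r$ with trivial valuation.
\end{fact}

Indeed, $Q$ contains $D_4$ or $A_5$. These two preprojective algebras are
representation-infinite over every field: their corner algebras at the branch
vertex, and at the second and fourth vertices, have separated quivers
$\widetilde A_1$ and $\widetilde A_3$. So $\Lambda$ has no finite component
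\cite[Chapter~VI]{ARS}. All objects of $\C$ are periodic, and an infinite stable
component with a periodic module is a tube \cite{HPR}.

\section{Central twists supported on a tube}\label{sec:tubes}

In the following theorem, $\Lambda$ is any basic self-injective algebra with a
triangulation on $\proj\Lambda$.

\begin{theorem}\label{thm:tube}
Let $1+\delta$ be a unit of $Z^0(\C)$, and let $X$ be an object of quasi-length
$l$ in a stable tube. Suppose that $\delta_X$ is almost vanishing, and that
$\delta$ is zero on the objects of this tube of quasi-lengths $l+1$ and $l+2$.
Then $\Delta^{1+\delta}$ fails $\TR$.
\end{theorem}

\begin{proof}
Choose $w:X\to\Se X$ with $\Tr_X(w\circ\delta_X)\ne0$. Since $\delta_X$ is
almost vanishing, $w$ is an isomorphism. Let $A$ be the predecessor of $X$ of
quasi-length $l+1$, and consider the almost split sequence
\[
 e:\quad0\longrightarrow A\xrightarrow{\,i\,}B\xrightarrow{\,p\,}C
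 \longrightarrow0.
\]
In $\C$ we have $B=X\oplus Y$, with $Y$ of quasi-length $l+2$. Thus
$\delta_A=0$, $\delta_C=0$ and $\delta_B=\delta_X\oplus0$.

Let $i_X:A\to X$ be the first component of $i$. The morphisms $w\circ i_X$ and
$\Se(i_X)$ are irreducible, and both start at the predecessor of $\Se X\cong X$
of quasi-length $l+1$. The valuation is trivial, so there is an isomorphism
$w_A:A\to\Se A$ with $\Se(i_X)\circ w_A\equiv w\circ i_X$ modulo $\rad^2$.
Since $i$ is left almost split, there is $w_B:B\to\Se B$ with
$w_B\circ i=\Se(i)\circ w_A$. Its component $w':X\to\Se X$ satisfies
$w'\circ i_X\equiv w\circ i_X$ modulo $\rad^2$. Hence $w'-w$ is radical, and
\begin{equation}\label{eq:nonzero-trace}
 \Tr_B(w_B\circ\delta_B)=\Tr_X(w\circ\delta_X)\ne0.
\end{equation}

Suppose that $\TR$ holds. By Fact~\ref{fact:lift}, $\delta$ is represented by an
endomorphism $(r_A,r_B,r_C)$ of $e$. Factor $r_A$ as
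$A\xrightarrow{v'}I\xrightarrow{v}A$ with $I$ injective, extend $v'$ to
$v'':B\to I$, and subtract the endomorphism $(r_A,i\circ v\circ v'',0)$ of $e$.
This makes $r_A$ zero without changing the stable class of $r_B$. Dually, we
may make $r_C$ zero. Then $r_B=i\circ a\circ p$ for some $a:C\to A$, and
\eqref{eq:cyclic} gives
\[
 \Tr_B(w_B\circ\delta_B)=\Tr_B(\Se(i)\circ w_A\circ a\circ p)
 =\Tr_A(w_A\circ a\circ p\circ i)=0.
\]
This contradicts \eqref{eq:nonzero-trace}.
\end{proof}

We now return to $\Lambda=\Pi_\kk(Q)$.

\begin{proposition}\label{prop:family}
Let $Q\notin\{A_1,\dots,A_4\}$. Suppose that $\C$ has an indecomposable object
$M$, with residue division algebra $K=\End_\C(M)/\rad$, such that one of the
following holds:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $S^2M\cong M\not\cong SM$ and $K=\kk$;
\item $\chr\kk=2$, $SM\cong M$ and $[K:\kk]\le2$.
\end{enumerate}
Then the conclusion of Theorem~A\textup{(ii)} holds.
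\end{proposition}

\begin{proof}
By Fact~\ref{fact:tubes}, $M$ lies in a tube, of rank two in case (1) and of
rank one in case (2). The valuation is trivial, so every object $X$ of this
tube has residue field $K$ and satisfies the same hypothesis as $M$.

We have $\Se X\cong X$, and $\Se$ acts trivially on $K$. This is clear in case
(1). In case (2), $S$ acts on $K$ by an automorphism of order at most two, and
$\Se\cong S^2$. Choose a nonzero functional $\phi$ on $\C(X,\Se X)$ that
vanishes on radical morphisms. Then $\phi(\Se(a)\circ w)=\phi(w\circ a)$ for
$a\in\End_\C(X)$. Define $\delta_X$ by
\[
 \Tr_X(w\circ\delta_X)=\phi(w)\qquad(w:X\to\Se X).
\]
By \eqref{eq:cyclic} and perfectness of the pairing, $\delta_X$ is almost
vanishing and central in $\End_\C(X)$. Extending it by zero on the other
indecomposables therefore gives a natural endomorphism of $\Id_\C$. So the
space $W(X)$ of natural endomorphisms that are supported on $X$ and annihilated
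by radical morphisms is nonzero.

Conjugation by $S$ acts on the natural endomorphisms of $\Id_\C$ and carries
$W(X)$ to $W(SX)$. By \eqref{eq:serre-commutes}, it is an involution. In case
(1), the sum of a nonzero element of $W(X)$ and its conjugate is a nonzero
fixed element. In case (2), the involution acts on the nonzero space $W(X)$ in
characteristic two, and so has a nonzero fixed vector.

Applying this in quasi-length $3n+1$, we obtain nonzero elements
$\delta_n\in Z^0(\C)$, $n\ge0$. Each is supported on the objects of the tube of
quasi-length $3n+1$ and is almost vanishing there. An almost vanishing
endomorphism of $X$ kills an irreducible morphism, so it is radical and has
square zero. For $\lambda\in\kk^{\mathbb N}$, the sum
$\delta=\sum_n\lambda_n\delta_n$ is finite on every object, and $\delta^2=0$.
Put $\Delta_\lambda=\Delta^{1+\delta}$. These pre-triangulations are distinct by
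Fact~\ref{fact:lift}. If $\lambda_n\ne0$, then Theorem~\ref{thm:tube} applies
with $l=3n+1$.
\end{proof}

\section{Tubes of rank two}\label{sec:rank-two}

Throughout this section, $\chr\kk\ne2$.

\subsection{Three configurations}

An \emph{arm of length $l$} at a vertex $s$ is a component of $Q\setminus\{s\}$
of type $A_l$ that is joined to $s$ at one of its ends. We choose $s$, and one
or two arms at $s$, as follows.
\begin{enumerate}[label=(\alph*)]
\item In types $A_n$ $(n\ge6)$ and $E_6$, take one arm of length $l=1$. It
consists of an end vertex, which in type $E_6$ is the end of a long branch.
\item In type $D_n$ with $n\ge5$ odd, take the two arms of length $l=1$ at the
branch vertex.
\item In types $D_n$ with $n\ge6$ even, $E_7$ and $E_8$, take one arm of length
$l=2$. It consists of the last two vertices of the longest branch.
\end{enumerate}
In case (a), $\nu s$ is neither equal nor adjacent to $s$. In cases (b) and (c),
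$\nu s=s$. In all cases,
\begin{equation}\label{eq:kappa}
 \kappa:=h-3(l+1)>0.
\end{equation}

Let $J$ consist of the vertices of the chosen arms and their images under $\nu$.
Put $V=S_s$ and
\[
 \D=\C/\operatorname{thick}(S_j\mid j\in J),\qquad
 H(M)=\bigoplus_{n\in\Z}\D(V,S^nM),\qquad R=H(V).
\]
Then $R$ is a graded ring in which $\omega$ is a central unit of degree six.
The functor $H$ is homological, takes values in graded right $R$-modules, and
satisfies $H(SM)=H(M)[1]$. Below, square brackets denote ordinary commutative
polynomial rings.

\begin{proposition}\label{prop:ring}
The ring $R$ has the following form.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R=\kk[x,y,\omega^{\pm1}]/(y^2-x^3)$, with $|x|=2$ and $|y|=3$.
\item $R=\bigoplus_{n\in\Z}R_0t^n$, where $R_0=\kk[p,d]/(d^2-p^4)$, $|p|=1$,
$|d|=2$, $tp=-pt$ and $td=-dt$.
\item $R=\bigoplus_{n\in\Z}R_0t^n$, where $R_0=\kk[w,\eta]/(\eta^2)$, $|w|=2$,
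$|\eta|=3$, $tw=-wt$ and $t\eta=\pm\eta t$.
\end{enumerate}
In \textup{(b)} and \textup{(c)}, $t$ is a unit of degree three with
$t^2\in\kk^\times\omega$.
\end{proposition}

\begin{proof}
Put $e=\sum_{i\notin J}e_i$ and $\Gamma=e\Lambda e$. Let $V'=S_{\nu s}$, and put
\[
 E=\Ext^*_\Gamma(V,V),\qquad E'=\Ext^*_\Gamma(V',V).
\]

\smallskip\noindent\emph{Step 1: Reduction to $E$.}
The functor $M\mapsto Me$ identifies $D^b(\md\Gamma)$ with the quotient of
$D^b(\md\Lambda)$ by the thick subcategory generated by the $S_j$, $j\in J$
\cite[Theorem~3.2]{Miy}. Also, $\C$ is the quotient of $D^b(\md\Lambda)$ by the
perfect complexes \cite{Ric}. So $\D$ is the quotient of $D^b(\md\Gamma)$ by the
thick subcategory $\mathcal P$ generated by $\Lambda e$.

The transformation $\omega$ descends to $D^b(\md\Gamma)$ and vanishes on
$\Lambda e$. It is therefore nilpotent on each object of $\mathcal P$. If
$V\to Y$ has its cone in $\mathcal P$, it follows that some
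$\omega^n:V\to V[6n]$ factors through $V\to Y$. Since $\omega$ is invertible in
$\D$, the calculus of fractions gives $R=E[\omega^{-1}]$.

\smallskip\noindent\emph{Step 2: The arms.}
Let $a:s\to j$ be the first arrow of a chosen arm. Put $c=a\bar a$ and
$\Theta=\kk[c]/(c^{l+1})$. The relations along the arm give $c^{l+1}=0$ in
$\Lambda$. We claim that $P_se$ is a free left $\Theta$-module, and that $L_a$
identifies $P_je$ with $cP_se$.

If $l=1$, apply $(-)e$ to \eqref{eq:resolution} at $j$. We obtain the exact
sequence
\[
 0\longrightarrow P_je\xrightarrow{L_a}P_se\xrightarrow{L_{\bar a}}P_je
 \longrightarrow0,
\]
which proves the claim. If $l=2$, let $b:j\to i$ be the second arrow of the arm.
The sequences \eqref{eq:resolution} at $i$ and $j$ give
\begin{gather*}
 0\longrightarrow P_ie\xrightarrow{L_b}P_je\xrightarrow{L_{\bar b}}P_ie
 \longrightarrow0,\\
 0\longrightarrow P_je\xrightarrow{(L_a,L_{\bar b})^{\mathsf t}}
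 P_se\oplus P_ie\xrightarrow{(L_{\bar a},L_b)}P_je\longrightarrow0.
\end{gather*}
The second sequence is a bicartesian square, in which $L_a$ is parallel to
$L_b$ and $L_{\bar a}$ is parallel to $L_{\bar b}$. Thus $L_a$ is injective, and
$L_{\bar a}$ is surjective with kernel
$abP_ie=ab\bar b\bar aP_se=c^2P_se$. So $L_c$ has image $L_a(P_je)$ and kernel
$c^2P_se$. This proves the claim.

Consequently, $-\otimes_\Theta P_se$ is an exact left adjoint of
$M\mapsto Me_s$. Put $Y_a=\Ext^*_\Theta(\kk,\kk)$. Then
\[
 \Ext^q_\Gamma(P_je,V)=\Ext^q_\Theta(c\Theta,\kk)=Y_a^{q+1}\qquad(q\ge0).
\]
The complex $Z_a=(P_je\to P_se)$ is quasi-isomorphic to
$\kk\otimes_\Theta P_se$. Pullback along $Z_a\to V$ is the ring homomorphism
$E\to Y_a$ induced by restriction to $\Theta$. Let $\lambda_a\in Y_a^1$ be dual
to $c$. Recall that $Y_a=\kk[\lambda_a]$ if $l=1$, and that
$Y_a=\kk[w,\lambda_a]/(\lambda_a^2)$ with $|w|=2$ if $l=2$.

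\smallskip\noindent\emph{Step 3: A long exact sequence.}
Let $Z$ be the complex, in degrees $-2,-1,0$, obtained by applying $(-)e$ to the
three middle terms of \eqref{eq:resolution} at $s$. It contains each $Z_a$, and
there is a triangle
\[
 Z\longrightarrow V\xrightarrow{\,t\,}V'[3]\longrightarrow Z[1].
\]
Compute $\Hom^*(Z,V)$ by filtering $Z$ by its terms. The two copies of $P_se$
each contribute $\kk$, in degrees zero and two. The middle term contributes
$\bigoplus_aY_a^{\ge1}$, since for $j\notin J$ adjacent to $s$ the module $P_je$
is projective with top different from $V$. The only nonzero differential is
$\bigoplus_aY_a^1\to\kk$, which sends every $\lambda_a$ to $1$. Hence
$\Hom^*(Z,V)$ is identified with the subring
\[
 R_0=\kk1\oplus\Bigl\{\sum_a\mu_a\lambda_a\Bigm|\sum_a\mu_a=0\Bigr\}
 \oplus\bigoplus_aY_a^{\ge2}\ \subseteq\ \prod_aY_a.
\]
We obtain an exact sequence
\begin{equation}\label{eq:les}
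 \cdots\longrightarrow E'^{\,n-3}\xrightarrow{\,t\,}E^n\longrightarrow R_0^n
 \longrightarrow E'^{\,n-2}\longrightarrow\cdots,
\end{equation}
in which $E\to R_0$ is a ring homomorphism.

In cases (b) and (c), $E'=E$. In case (a), form the analogous complex at
$\nu s$. By Step~2, its terms have projective resolutions not involving $P_se$.
So precomposition with $t$ is an isomorphism $E^{n-3}\to E'^{\,n}$.

The ring $R_0$ has the form asserted in the proposition. In case (a), it is
$\kk[x,y]/(y^2-x^3)$ with $x=\lambda_a^2$ and $y=\lambda_a^3$. In case (b),
number the two arms by $1,2$, and take $p=\lambda_1-\lambda_2$ and
$d=\lambda_1^2-\lambda_2^2$. In case (c), take $\eta=w\lambda_a$.

\smallskip\noindent\emph{Step 4: Weights.}
All these spaces have an internal grading by path length, with $c$ in degree
two. Give a class of cohomological degree $n$ and internal degree $m$ the
\emph{weight} $m-(l+1)n$. If $l=1$, then $R_0$ has weight zero. If $l=2$, then
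$w$ has weight $0$ and $\eta$ has weight $-1$. The class $t$ has weight
$\kappa>0$.

By \eqref{eq:les} and induction on $n$, all weights in $E$ and $E'$ are at least
$1-l$. The map $R_0^n\to E'^{\,n-2}$ lowers the weight by
$h-2(l+1)\ge l+2$, so it is zero. Thus $E\to R_0$ is surjective. Its kernel is
$E\omega$ in case (a) and $Et$ otherwise, and right multiplication by $\omega$,
respectively $t$, is injective. All weights in the kernel are at least
$\kappa+1-l$.

If $l=1$, the weight-zero part of $E$ is therefore a subring mapping
isomorphically to $R_0$. If $l=2$, the kernel has nonnegative weights, and $w$
and $\eta$ have unique homogeneous lifts. The elements $\eta^2$ and
$w\eta-\eta w$ lie in the kernel and have negative weight, so they vanish. In
both cases we have lifted $R_0$ to a subring of $E$. It follows that
$E=R_0[\omega]$ in case (a), and $E=\bigoplus_{n\ge0}R_0t^n$ otherwise.

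\smallskip\noindent\emph{Step 5: Signs.}
In cases (b) and (c), twisting by $\sigma$ induces an automorphism $\sigma^*$ of
$E$. It preserves weights, and hence the lifted subring $R_0$. Since $t$ is
natural and anticommutes with the shift,
\[
 t\,r=(-1)^n\sigma^*(r)\,t\qquad(r\in E^n).
\]
We compute $\sigma^*$ on $R_0$ by restriction to the algebras $\Theta$, using
Lemma~\ref{lem:sign}. In case (b), $\sigma^*\lambda_1=-\lambda_2$ and
$\sigma^*\lambda_2=-\lambda_1$. Thus $\sigma^*p=p$ and $\sigma^*d=-d$. In case
(c), $\sigma(c)=-c$, and $w$ is dual to the relation $c^3$. Thus $\sigma^*w=-w$
and $\sigma^*\eta=\pm\eta$. These are the asserted commutation rules.
\end{proof}

\subsection{Realization of periodic modules}

Let $R[u]$ be obtained from $R$ by adjoining a central element $u$ of degree two
with $u^3=\omega$. We use the same notation for quotients of $R$.

\begin{lemma}\label{lem:realize}
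Let $f:F_1\to F_0$ be an injective homomorphism of finitely generated graded
free $R[u]$-modules. There is $N\in\C$ such that $S^2N\cong N$ and
$H(N)\cong\coker f$ as graded $R$-modules.
\end{lemma}

\begin{proof}
For $X\in\C$, put $\widehat X=X\oplus S^{-2}X\oplus S^{-4}X$. Let
$u_X:\widehat X\to S^2\widehat X$ be the isomorphism given by the identities of
$X$ and $S^{-2}X$ and by $\omega:S^{-4}X\to S^2X$. Its third iterate is
$\omega$, and it identifies $H(\widehat X)$ with $H(X)\otimes_RR[u]$.

Any $g:X\to\widehat Y$ extends to $\widehat g:\widehat X\to\widehat Y$ with
$S^2(\widehat g)\circ u_X=u_Y\circ\widehat g$. Indeed, on $S^{-2i}X$ take
$S^{-2i}$ of the composite of $g$ with the $i$th iterate of $u_Y$. The required
equality holds on the first two summands by construction, and on the third by
naturality of $\omega$. The map $H(\widehat g)$ is the $R[u]$-linear extension
of $H(g)$.

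Write $F_i=H(\widehat X_i)$, where $X_i$ is a finite sum of shifts of $V$. The
restriction of $f$ to $H(X_1)$ comes from a morphism $X_1\to\widehat X_0$ in
$\D$. Represent it by a fraction $X_1\leftarrow X\xrightarrow{g}\widehat X_0$ in
$\C$. Then $H(\widehat g)$ is isomorphic to $f$. Let $N$ be a cone of
$\widehat g$. The morphisms $\widehat g$ and $S^2(\widehat g)$ are isomorphic,
so $S^2N\cong N$. Since $f$ is injective, $H(N)\cong\coker f$.
\end{proof}

We shall use band modules over string algebras \cite[Section~3]{BR}. A band $b$
and a holonomy $\mu\in\kk^\times$ determine a module $M(b,\mu)$ with one basis
vector for each letter of $b$. It is nonprojective, and its endomorphism algebra
is local with residue field $\kk$. Two such modules are not isomorphic unless
their bands agree up to rotation and inversion, and
$M(b,\mu)\not\cong M(b,\mu')$ for $\mu\ne\mu'$.

\begin{theorem}\label{thm:rank-two}
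In each of the cases \textup{(a)}--\textup{(c)}, there is an indecomposable
$M\in\C$ with $S^2M\cong M\not\cong SM$ and $\End_\C(M)/\rad=\kk$.
\end{theorem}

\begin{proof}
For a graded ideal $I$ of $R$, put $\bar R=R/I$ and $\bar H(M)=H(M)/H(M)I$.
Graded $\bar R$-modules with finite-dimensional components satisfy the
Krull--Schmidt theorem, because $\omega$ is invertible. We shall find $I$, such
a module $K$, and an object $N\cong S^2N$ with the following properties:
\begin{enumerate}[label=(\arabic*)]
\item $\End(K)$ is local with residue field $\kk$, and
$K[2]\cong K\not\cong K[1]$;
\item $\bar H(N)$ has finite-dimensional components, contains $K$ as a summand
exactly once, and does not contain $K[1]$ as a summand.
\end{enumerate}

This suffices. In a decomposition of $N$ into indecomposables, exactly one
summand $M$ has $K$ as a summand of $\bar H(M)$. The object $S^2M$ is a summand
of $N$ with the same property, so $S^2M\cong M$. The module $K[1]$ is a summand
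of $\bar H(SM)$ but not of $\bar H(M)$, so $SM\not\cong M$. Finally,
$\End_\C(M)$ acts on the one-dimensional multiplicity space of $K$ in
$\bar H(M)$, so its residue field is $\kk$.

\smallskip\noindent\emph{Case \textup{(c)}.}
Take $I=(\eta)$. The ring $R[u]$ is a free left $\kk[w,u^{\pm1}]$-module on
$1,\eta,t,\eta t$. So left multiplication by $w-u$ is injective, and
Lemma~\ref{lem:realize} gives $N$ with
\[
 \bar H(N)\cong K:=\bar R[u]/(w-u)\bar R[u]
 =\kk[u^{\pm1}]\oplus\kk[u^{\pm1}]\,t.
\]
This module is one-dimensional in each degree. Since $tw=-wt$, the element $w$
acts as $u$ in even degrees and as $-u$ in odd degrees. Both $w$ and $t$ act
invertibly, so $\End(K)=\kk$. Multiplication by $u$ gives $K\cong K[2]$. The
element $w^3\omega^{-1}$ acts as $1$ in even degrees and as $-1$ in odd degrees,
so $K\not\cong K[1]$.

\smallskip\noindent\emph{Cases \textup{(a)} and \textup{(b)}.}
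In case (a), put $I=(xy,y^2)$, $z=x^3$ and $A=\bar R$. In case (b), put
$I=(pd,p^3,d^2)$ and $z=p^3$, let $A$ be the even part of $\bar R$, and set
$x=pt^{-1}$ and $y=d$. In both cases $z\in I$, left multiplication by $z$ is
injective on $R$, and
\[
 A=\bigl(\kk\langle x,y\rangle/(x^3,y^2,xy,yx)\bigr)[\omega^{\pm1}].
\]
The degrees $(|x|,|y|)$ are $(2,3)$ in case (a) and $(-2,2)$ in case (b). In
case (b), $t$ is a unit of odd degree, so a graded $\bar R$-module is determined
by its even part. Thus graded $\bar R$-modules are the modules over a string
algebra. Its vertex set is $\Z/6\Z$ in case (a) and $2\Z/6\Z$ in case (b), and
its arrows are $x:i\to i+|x|$ and $y:i\to i+|y|$.

Consider the word of eleven letters
\[
 W=(x\,x\,y^{-1})^3\,x\,y^{-1}.
\]
Its degree is $7|x|-4|y|=2m$, where $m=1$ in case (a) and $m=-11$ in case (b).
Repeat $W$ periodically. Define a graded $A[u]$-module $L$, free of rank eleven
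over $\kk[u^{\pm1}]$, by generators $v_n$ $(n\in\Z)$ with $|v_0|=0$ and
$v_{n+11}=v_nu^m$. Put $v_{n-1}x=v_n$ if the $n$th letter is $x$, and
$v_ny=v_{n-1}$ if it is $y^{-1}$. All other products $v_nx$ and $v_ny$ are zero.
Let $K$ be the graded $\bar R[u]$-module corresponding to $L$. Then
$K\cong K[2]$.

Since $3\nmid m$, the walk $W^3$ is closed and primitive. As an
$\bar R$-module, $K$ is the band module $M(W^3,1)$. We check that
$K\not\cong K[1]$. In case (a), the band has exactly three maximal runs of $x$'s
of length one, and they start at vertices of the same parity. Shifting by one
changes this parity, and hence changes the band. In case (b), $K[1]\cong K[3]$,
and the even part of $K[3]$ is $Lt$. Since $t$ anticommutes with $x$ and $y$,
this is the module for the same band with holonomy $(-1)^{33}=-1$. This proves
(1).

Choose a map $f_1:F_1\to F_0$ of finitely generated graded free $R[u]$-modules
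whose reduction modulo $I$ presents $K$. Left multiplication by $z$ on each free
summand defines an injective map $F_1\to F_1[|z|]$. Apply
Lemma~\ref{lem:realize} to
\[
 f=\begin{bmatrix}f_1\\z\end{bmatrix}:F_1\longrightarrow F_0\oplus F_1[|z|].
\]
Since $z\in I$, the module $\bar H(N)$ is the direct sum of $K$ and a finitely
generated free $\bar R$-module. Neither $K$ nor $K[1]$ is projective, so (2)
holds.
\end{proof}

\section{The exceptional types}\label{sec:exceptional}

In this section, $Q$ is $A_2$, $A_3$ or $A_4$, or else $Q=D_4$ and
$\chr\kk\ne2$. In particular, $h\le6$.

\subsection{The center}

\begin{fact}\label{fact:gradable}
Every $\Lambda$-module admits a grading.
\end{fact}

We recall why this is so. Suppose first that $\kk$ is algebraically closed. In
types $A_n$, $n\le4$, the algebra is representation-finite
\cite{DR}, \cite[Proposition~3.3]{GLS}, and all modules over a graded
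representation-finite algebra are gradable \cite{GG}.

In type $D_4$, take the component of the $\Z$-covering in which the branch
vertex occupies the even degrees. It is the repetitive category of its part in
degrees $0,\dots,3$. The part in degrees $0,1,2$ is the canonical algebra of
type $(2,2,2)$. Each vertex of degree three is attached along a simple regular
module, one from each exceptional tube. So the part in degrees $0,\dots,3$ is a
tubular algebra of type $(3,3,3)$ \cite[Chapter~5]{Rin}. The repetitive category
of a tubular algebra is locally support-finite \cite{AS}, and hence the
push-down functor is dense \cite{DLS}.

Over an arbitrary field, $M\otimes\kk'$ is therefore gradable for some finite
extension $\kk'/\kk$. As a $\Lambda$-module it is a sum of copies of $M$, and
summands of gradable modules are gradable \cite{GG}.

\begin{proposition}\label{prop:center}
One has $Z^0(\C)=\kk$.
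\end{proposition}

\begin{proof}
Let $z\in Z^0(\C)$. It acts on each simple module by a scalar. These scalars
agree, because $\C(S_i,SS_j)\ne0$ for adjacent $i,j$. After subtracting a
scalar, we may assume that $z$ vanishes on the simple modules. Every morphism
between graded modules is a sum of homogeneous ones. By
Fact~\ref{fact:gradable}, the homogeneous components of $z$ are therefore
elements of $Z^0(\C)$. So we may assume that $z$ is nonzero and homogeneous, of
degree $j$.

Choose a graded module $M$ of least dimension with $z_M\ne0$. It is
indecomposable, and it is neither simple nor projective. Since $Q$ is bipartite,
$j$ is even. Let $P\to M$ be the projective cover. Serre duality respects the
gradings, so there is a homomorphism
\[
 u:M\longrightarrow\N\Omega M\subseteq\rad\N P
\]
of degree $-j$ with $\Tr_M(u\circ z_M)\ne0$. If $u$ factored through a proper
graded quotient of $M$, then naturality of $z$ and minimality of $M$ would give
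$u\circ z_M=0$. Hence $u$ is injective.

Let $a$ and $b$ be the lowest and highest degrees of $M$. The map $u$ embeds
$M_b$ into $\soc\N P$, which is isomorphic to the top of $M$ as a graded space.
So $M$ has a generator of degree $b-j$. This is impossible if $j<0$. If $j=0$,
such a generator spans a simple summand, which is also impossible. On the other
hand, $\rad\N P$ lies in degrees at least $a-(h-2)+1$, and $u(M_a)\ne0$.
Therefore
\[
 2\le j\le h-3.
\]
This leaves only $j=2$, in types $A_4$ and $D_4$.

Let $Q=A_4$, so that $h=5$. Then $u$ embeds $M_a$ into the lowest possible
degree of $\N\Omega M$, and $(\Omega M)_{a+1}\ne0$. Let $P'\to\Omega M$ be the
projective cover, and lift $u$ to $P\to\N P'$. This lift takes the generators of
degree $a$ to linearly independent generators. So it is injective on the summand
of $P$ that they generate, and this summand contains $(\Omega M)_{a+1}$. Thus
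the induced map $\Omega M\to\N\Omega^2M$ again has degree $-2$ and is injective
in the lowest degree. Repeating the argument gives $(\Omega^3M)_{a+3}\ne0$. But
$\Omega^3M$ lies in degrees at least $a+5$, by Fact~\ref{fact:bbk}.

Let $Q=D_4$. By \eqref{eq:serre-commutes}, $z$ commutes with $\N\cong\Se S$. By
Lemma~\ref{lem:sign}, $\N$ is isomorphic to twisting by the automorphism
$\sigma'$ that changes the signs of the arrows leaving the branch vertex. Shift
the grading of $M$ so that this vertex occupies the odd degrees. Multiplication
by $(-1)^{\lfloor n/2\rfloor}$ on $M_n$ is then an isomorphism
$\iota:M\to M_{\sigma'}$, and it anticommutes with every endomorphism of degree
two. Naturality gives
\[
 \iota\circ z_M=z_{M_{\sigma'}}\circ\iota=(z_M)_{\sigma'}\circ\iota
 =-\iota\circ z_M.
\]
Since $\chr\kk\ne2$, we obtain $z_M=0$, a contradiction.
\end{proof}

\subsection{The possible suspensions}

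In type $A_4$, name the arrows $a:2\to1$, $b:2\to3$ and $c:3\to4$, and put
$g=b\bar b$. The relations give
\[
 ga=0=\bar ag,\qquad\bar cc=0,\qquad bc\bar c=-gb.
\]
The socle of $\Lambda$ is $\Lambda_3$, and it contains $gb$ and $\bar bg$. For
$\mu\in\kk$, let $\varphi_\mu$ send $b$ to $b+\mu gb$ and fix the vertices and
all other arrows.

\begin{lemma}\label{lem:suspensions}
Suppose that $(-)_\varphi$ is isomorphic to $\Id_\C$ as a triangulated functor.
Up to an inner automorphism, $\varphi$ is the identity, or else $Q=A_4$ and
$\varphi=\varphi_\mu$ for some $\mu$.
\end{lemma}

\begin{proof}
Twisting by $\varphi$ fixes the simple modules, so we may assume that
$\varphi(e_i)=e_i$. The given isomorphism acts on $S_i$ by a scalar $\gamma_i$.
It is compatible with $S$, so $\varphi$ acts on $\Ext^1(S_i,S_j)=\C(S_i,SS_j)$
by the corresponding ratio of $\gamma_i$ and $\gamma_j$. After conjugating by a
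diagonal unit, we may assume that $\varphi$ fixes the arrows modulo $\rad^2$.
Since $Q$ is bipartite and $\Lambda_5=0$, it changes them only by elements of
$\Lambda_3$. This settles types $A_2$ and $A_3$, where $\Lambda_3=0$.

In type $A_4$, only $b$ and $\bar b$ can change, by multiples of $gb$ and
$\bar bg$. Conjugation by $1+\gamma g$, for a suitable scalar $\gamma$, removes
the change in $\bar b$.

In type $D_4$, let $a_1,a_2,a_3$ be the arrows leaving the branch vertex. Put
$c_i=a_i\bar a_i$, and let $U$ be the two-dimensional span of the $c_i$. We have
$c_i^2=0$ and $c_1c_2=-c_2c_1\ne0$. Write
\[
 \varphi(a_i)=(1+p_i)a_i,\qquad\varphi(\bar a_i)=\bar a_i(1+p_i'),
 \qquad p_i,p_i'\in U/\kk c_i.
\]
For $j\ne i$, the element $\bar a_ic_ja_i$ spans the socle of $P_i$. So the
relation $\bar a_ia_i=0$ gives $p_i'=-p_i$. The relation at the branch vertex
then gives $2\sum_ip_ic_i=0$. This defines a two-dimensional subspace of
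$\bigoplus_iU/\kk c_i$. It contains, and hence equals, the diagonal image of
$U$. Thus $\varphi$ is conjugation by $1+p$ for some $p\in U$.
\end{proof}

\subsection{Exact lifts in type $A_4$}

The argument in this subsection is that of \cite[Section~5]{HL}, transferred
from type $\mathbb L_2$ to type $A_4$ over an arbitrary field.

Put $\varphi=\varphi_\mu$. For a module $M$, let
$\pi:M\to T(M)=(M/\rad M)e_2$ be the projection. Suppose that $M$ is
projective-free. It is annihilated by $\soc\Lambda$, so $M_\varphi=M$. The
identity maps of such modules define a natural isomorphism
$\zeta^0:\Id\to(-)_\varphi$ on $\C$. Moreover, $m\mapsto mg$ induces a
homomorphism $\beta:T(M)\to\soc M$. Put
\[
 K=\ker\beta,\qquad G=K+\pi\{m\in Me_2\mid mbc=0\}.
\]

\begin{lemma}\label{lem:flag}
If $M$ is projective-free and $\theta\in\End_\kk T(M)$ preserves $K$ and $G$,
then $\beta\circ\theta\circ\pi$ factors through a projective module.
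\end{lemma}

\begin{proof}
Let $v\in Me_2$, and let $f$ be a functional on $T(M)$ with $f(K)=0$. We claim
that $d_{f,v}:m\mapsto f(\pi m)\,vg$ factors through $P_2$ if $vbc=0$ or
$f(G)=0$.

Since $mb=0$ implies $mg=0$, there is a functional $\ell$ on $Me_3$ with
$\ell(mb)=f(\pi m)$ for $m\in Me_2$. If $f(G)=0$, we can choose $\ell$ to vanish
on $Me_4\bar c$, because $mb\in Me_4\bar c$ implies $mbc=0$. Define
$\psi:M\to P_2$ on $Me_1,\dots,Me_4$, respectively, by
\[
 \psi(m)=0,\qquad\ell(mb)\,g,\qquad\ell(m)\,gb,\qquad-\ell(m\bar c)\,bc.
\]
This map commutes with $b$ by definition, and with $\bar c$ because
$bc\bar c=-gb$. For each of the other four arrows, both composites are zero.
Here we use $ga=0$, $gb\in\soc\Lambda$, $c\bar c=-\bar bb$ and $\pi(\rad M)=0$.
The composite of $\psi$ with $P_2\to M$, $e_2\mapsto v$, differs from $d_{f,v}$
only by the term $-\ell(m\bar c)\,vbc$ on $Me_4$. This proves the claim.

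Now $\beta\circ\theta$ kills $K$ and maps $G$ into
$\beta(G)=\{vg\mid v\in Me_2,\ vbc=0\}$. Extend its restriction to $G$ to a
linear map $w:T(M)\to\beta(G)$. Then $w$ kills $K$, and $\beta\circ\theta-w$
kills $G$. So $w\circ\pi$ and $(\beta\circ\theta-w)\circ\pi$ are sums of maps
$d_{f,v}$ covered by the claim.
\end{proof}

\begin{proposition}\label{prop:A4}
The isomorphism $\zeta^0$ has an exact lift along every short exact sequence.
\end{proposition}

\begin{proof}
Consider $0\to A\to B\xrightarrow{p}C\to0$. Projective summands of $A$ and $C$
split off as trivial sequences, along which the zero maps are exact lifts. So
assume that $A$ and $C$ are projective-free. Write $B=N\oplus P$, with $N$
projective-free and $P$ projective. The component $A\to P$ has image in
$\rad P$, since otherwise $A$ would have a projective summand. Hence the
projection $r:B\to T(P)$ kills $A$, and $r=\rho\circ\pi\circ p$ for a surjection
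$\rho:T(C)\to T(P)$.

Consider the flag $K\subseteq G\subseteq T(C)$. Choose a linear section $\eta$
of $\rho$ that carries $\rho(K)$ into $K$ and $\rho(G)$ into $G$. Choose a
linear map $\xi:T(P)\to Be_2$ with $\pi\circ p\circ\xi=\eta$. Then
$r\circ\xi=1$. Define
\[
 t_B(m)=m-\mu\,\xi(r(m))\,g\qquad(m\in B).
\]
For $m\in Be_2$, the element $m-\xi(r(m))$ lies in $N+\rad P$, so it is
annihilated by $gb$. Therefore
\[
 t_B(m)\,(b+\mu gb)=mb=t_B(mb).
\]
The map $t_B$ commutes with the other arrows, because $ga=0$ and $r$ kills
$\rad B$ and $Be_i$ for $i\ne2$. Thus $t_B:B\to B_\varphi$ is a homomorphism. It
is the identity on $N$, so it represents $\zeta^0_B$. It is also the identity on
$A$, and it induces $1-\mu\,\beta\circ\eta\circ\rho\circ\pi$ on $C$. By
Lemma~\ref{lem:flag} with $\theta=\eta\circ\rho$, this last map represents
$\zeta^0_C$.
\end{proof}

\section{The classification}\label{sec:classification}

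\begin{theorem}\label{thm:main}
Let $\kk$ be a field and $Q$ a simply laced Dynkin diagram. If $Q=A_n$ with
$n\le4$, or if $Q=D_4$ and $\chr\kk\ne2$, then every pre-triangulation on
$\proj\Pi_\kk(Q)$ satisfies $\TR$. Otherwise, $(\proj\Pi_\kk(Q),\Sigma)$ carries
pairwise distinct pre-triangulations $\Delta_\lambda$,
$\lambda\in\kk^{\mathbb N}$, of which only the one with $\lambda=0$ satisfies
$\TR$.
\end{theorem}

\begin{proof}
We prove the first assertion using Fact~\ref{fact:lift}. In type $A_1$ we have
$\C=0$, and there is nothing to check. In the other exceptional types, a
pre-triangulation is given by an automorphism $\varphi$ and an isomorphism of
triangulated functors $\zeta:\Id\to(-)_\varphi$. Changing $\varphi$ by an inner
automorphism replaces the suspension by an isomorphic functor. So we may take
$\varphi$ as in Lemma~\ref{lem:suspensions}.

If $\varphi=1$, then $\zeta$ is a scalar by Proposition~\ref{prop:center}, and
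it has exact lifts. Let $Q=A_4$ and $\varphi=\varphi_\mu$. Applying
Proposition~\ref{prop:A4} to the sequences $0\to X\to I\to SX\to0$, with $I$
injective, shows that $\zeta^0$ is an isomorphism of triangulated functors. By
Proposition~\ref{prop:center}, $\zeta$ is a scalar multiple of $\zeta^0$. Hence
it has exact lifts, and $\TR$ holds.

For the second assertion, we find an object $M$ as in
Proposition~\ref{prop:family}. In type $A_5$, over any field,
\cite[Lemma~7.7]{HL} gives $M$ with $S^2M\cong M\not\cong SM$ and
$\End_\C(M)\cong\kk[\varepsilon]/(\varepsilon^2)$. If $\chr\kk\ne2$, all
remaining types are covered by Theorem~\ref{thm:rank-two}.

Let $\chr\kk=2$. For $A_n$ $(n\ge6)$, $D_n$ $(n\ge5)$, $E_6$, $E_7$ and $E_8$,
and for $D_4$ when $|\kk|>2$, there is $M$ with $SM\cong M$ and
$\End_\C(M)\cong\kk[\varepsilon]/(\varepsilon^2)$; see
\cite[Lemma~8.3 and Propositions~8.5, 8.13 and~8.14]{HL}.

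Only $Q=D_4$ over $\mathbb F_2$ remains. Take the preceding module $M$ over
$\mathbb F_4$, and let $M'$ be its restriction to $\mathbb F_2$. Then
$SM'\cong M'$, and $M'\otimes\mathbb F_4$ is the sum of $M$ and its Galois
conjugate. If $M'$ is indecomposable, its residue field therefore has degree
two. Otherwise, an indecomposable summand $M''$ of $M'$ extends to $M$ or to its
conjugate. Its residue field is then $\mathbb F_2$, and $SM''\cong M''$ by the
Noether--Deuring theorem. In either case, condition (2) of
Proposition~\ref{prop:family} holds.
\end{proof}

\end{document}
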